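# Dimension-free tail bounds from one application of Hölder's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahmani proved a dimension-free tail bound for the Euclidean norm of a random vector whose marginals have an arbitrary moment profile. We prove it in a few lines, with a smaller constant. The proof completes a square and applies Hölder's inequality. It needs no estimate of Gaussian tails or of high Gaussian moments. The same computation gives Bahmani's three random matrix theorems without Latała's moment theorems, and removes one term from his bound for matrix series. We also shorten the proof of his remaining theorem, on Gaussian pushforwards.

## 1. The theorem and earlier proofs

Write $|\cdot|$ for the Euclidean norm, $|u|_M=(u^\top Mu)^{1/2}$, and $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. The vector $G$ is standard Gaussian and independent of everything else. The symbol $\lesssim$ hides an absolute constant.

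**Theorem A.** *Let $p\ge2$, let $\Sigma$ be positive semidefinite, and let $X$ be a random vector in $\mathbb R^d$ such that $\|\langle u,X\rangle\|_p\le h(p)|u|_\Sigma$ for all $u$. Put $c=\sqrt2\,e^{1/4}<1.82$. Then*
$$
\big\||X|\big\|_p\le c\,2^{1/p}p^{-1/2}h(p)\Big(\operatorname{tr}\Sigma+\frac p2\|\Sigma\|_{\rm op}\Big)^{1/2}. \tag{1}
$$
*If the hypothesis holds for all $p\ge2$, then for every $t>0$, with probability at least $1-e^{-t}$,*
$$
|X|\le\inf_{p\ge2}\;c\,p^{-1/2}h(p)\Big(\operatorname{tr}\Sigma+\frac p2\|\Sigma\|_{\rm op}\Big)^{1/2}e^{(t+\log2)/p}. \tag{2}
$$

Theorem 1 of Bahmani [B] is (2) with $c=2$, for centered $X$ with covariance $\Sigma$. We take it as the main theorem of [B] and prove it in Section 2. Sections 3 and 4 prove the other four theorems of [B], and are not needed for Theorem A.

### Earlier proofs

The proof in [B] has four ingredients:

1. A variational lemma, obtained from Markov's inequality, which compares $\|x\|^p$ with $\mathbb E|\langle U,x\rangle|^p$ at the cost of an anti-concentration probability.
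2. A lower bound on the Gaussian tail.
3. A bound on all moments of $G^\top\Sigma G$, proved by Gaussian integration by parts, recursion and the AM–GM inequality.
4. An optimization over the scale of $U$.

The shortest alternative I know uses the classical identity $\|\langle G,x\rangle\|_p=\|g\|_p|x|$, where $g\sim N(0,1)$. This averaging is standard in the theory of $p$-summing operators [DJT], and Dartois and McKenna [DM] use a tensor version. It gives
$$
\big\||X|\big\|_p\le h(p)\,\big\||G|_\Sigma\big\|_p\big/\|g\|_p .
$$
Two high-moment estimates then remain: ingredient 3 for the numerator, and a Stirling-type lower bound for the denominator.

Zhivotovskiy [Z] obtained bounds of this kind by the PAC-Bayesian method, assuming exponential moments. Latała and Nayar [LN] compare weak and strong moments for every norm, but with the dimension in place of the effective rank.

### What is new

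We divide $\langle u,X\rangle$ by $|u|_\Sigma$ *before* averaging over $u$. The $p$-th moment of the ratio is bounded by hypothesis. Hölder's inequality then places $|u|_\Sigma$ in the conjugate space $L^q$. Since $q\le2$, its second moment suffices, and both high-moment estimates disappear.

| Result in [B] | Tools of its proof that we do not need | Our statement |
|---|---|---|
| Theorem 1 | ingredients 1–4 | constant $1.82$ in place of $2$ |
| Theorems 3, 4 | ingredients 1–4, symmetrization, a coupling argument, Latała's theorem on sums [L1] | same bounds |
| Theorem 5 | ingredients 1, 2, 4, an iterated coupling, Latała's theorem on Gaussian chaoses [L2] | one term removed |
| Theorem 2 | ingredient 1, the second moment method, the Poincaré inequality, Alexandrov's theorem | smaller, simpler factor |

The separate devices are known. Shifted Gaussians are standard in PAC-Bayesian arguments [CG, Z, A]. Change of measure by Hölder's inequality appears in [BGLR, AG]. Normalizing a process before integrating it is familiar from [GRR]. To my knowledge, the proofs obtained here by combining them are new.

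### From moments to tails

If $\|Y\|_p\le b$, Markov's inequality gives
$$
\mathbb P(Y>e^{t/p}b)\le e^{-t}. \tag{M}
$$
The same bound holds at the infimum of any family of such deterministic thresholds: take a sequence decreasing to the infimum. So it suffices throughout to prove moment bounds. In particular, (1) implies (2).

## 2. Proof of Theorem A

We may assume $h(p)<\infty$ and $\Sigma\ne0$, so that $|u|_\Sigma>0$ for almost every $u$. Let $q=p/(p-1)\le2$, and let $\varphi_v$ be the density of $G+v$. Completing the square gives
$$
\varphi_0^{1/p}\varphi_v^{1/q}=e^{-|v|^2/(2pq)}\,\varphi_{v/q}. \tag{3}
$$
Define $R\ge 0$ by
$$
R^p=\int\Big(\frac{\langle u,X\rangle_+}{|u|_\Sigma}\Big)^p\varphi_0(u)\,du .
$$
The symmetry $u\mapsto-u$, Tonelli's theorem and the hypothesis give $\mathbb ER^p\le h(p)^p/2$.

For every $v$ with $|v|^2=p/2$, identity (3) and Hölder's inequality give
$$
\begin{aligned}
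\frac{e^{-1/(4q)}}q\langle v,X\rangle
&=\int\frac{\langle u,X\rangle}{|u|_\Sigma}\varphi_0^{1/p}\cdot|u|_\Sigma\,\varphi_v^{1/q}\,du\\
&\le R\,\big\||G+v|_\Sigma\big\|_q
\le R\,\big\||G+v|_\Sigma\big\|_2
=R\,(\operatorname{tr}\Sigma+v^\top\Sigma v)^{1/2}.
\end{aligned}
$$
This holds for each outcome of $X$, so we may take $v$ in the direction of $X$:
$$
|X|\le c\,q\,R\,p^{-1/2}\Big(\operatorname{tr}\Sigma+\frac p2\|\Sigma\|_{\rm op}\Big)^{1/2}.
$$
Finally, $q\le4^{1/p}$, because $4^{-x}\le1-x$ on $[0,\frac12]$ by convexity. Hence $q\|R\|_p\le2^{1/p}h(p)$, which proves (1). ∎

## 3. The three matrix theorems

The computation above applies to any polynomial in $u$.

**Lemma 1.** *Let $p\ge2$, and let $f$ be a polynomial on $\mathbb R^N$ with random coefficients. Suppose $\|f(u)\|_p\le w(u)$ for all $u$, where $w$ is deterministic, continuous and positive almost everywhere. Put $F(a)=\mathbb E_Gf(G+a)$. Then*
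$$
\Big\|\sup_{|a|^2\le p}|F(a)|\Big\|_p\le e\sup_{|v|^2\le4p}\|w(G+v)\|_2 .
$$

*Proof.* Put $R^p=\int|f/w|^p\varphi_0$, so that $\mathbb ER^p\le1$. Given $|a|^2\le p$, let $v=qa$. Then $|v|^2\le4p$ and $|v|^2/(2pq)\le1$. By (3) and Hölder's inequality,
$$
|F(a)|\le\int|f|\,\varphi_{v/q}\le e\int\frac{|f|}w\varphi_0^{1/p}\cdot w\,\varphi_v^{1/q}\le eR\,\|w(G+v)\|_2 .
$$
Take the supremum and then the $L^p$ norm. ∎

In both applications $w^2$ is a polynomial. So either $w>0$ almost everywhere, or $w\equiv0$ and the random matrix in question vanishes almost surely.

### 3.1 Matrix series

For $A_1,\dots,A_n\in\mathbb R^{d_1\times d_2}$, put
$$
\sigma_*=\sup_{|z|\le1}\Big\|\sum_i z_iA_i\Big\|_{\rm op},\qquad
\sigma_\diamond^2=\sum_i\|A_i\|_F^2,
$$
$$
\sigma=\Big\|\sum_iA_i^\top A_i\Big\|_{\rm op}^{1/2}+\Big\|\sum_iA_iA_i^\top\Big\|_{\rm op}^{1/2}.
$$

**Theorem B.** *Let $p\ge2$, and let $\xi$ be a random vector in $\mathbb R^n$ with $\|\langle\xi,z\rangle\|_p\le h(p)\|g\|_p|z|$ for all $z$. Then $X=\sum_i\xi_iA_i$ satisfies*
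$$
\big\|\|X\|_{\rm op}\big\|_p\le4e\,h(p)\big(\sigma_*p^{1/2}+\sigma+\sigma_\diamond p^{-1/2}\big).
$$

*Proof.* Let $K=h(p)\sqrt p$. Since $\|g\|_p\le\sqrt p$, Lemma 1 applies on $\mathbb R^{d_1+d_2}$ with
$$
f(x,y)=x^\top Xy,\qquad w(x,y)^2=K^2\sum_i(x^\top A_iy)^2 .
$$
Here $F=f$, so $\sup_{|a|^2\le p}|F(a)|=\frac p2\|X\|_{\rm op}$. For $v=(x,y)$ with $|v|^2\le4p$, expanding the square gives
$$
\begin{aligned}
K^{-2}\,\mathbb Ew(G+v)^2
&=\sum_i\Big(\|A_i\|_F^2+|A_i^\top x|^2+|A_iy|^2+(x^\top A_iy)^2\Big)\\
&\le\sigma_\diamond^2+4p\sigma^2+4p^2\sigma_*^2 .
\end{aligned}
$$
For the last term we used $\sum_i(x^\top A_iy)^2\le\sigma_*^2|x|^2|y|^2$ and $|x||y|\le2p$. Lemma 1 now gives the claim. ∎

By (M), this proves [B, Theorem 5]. The bound there has the further summand $\upsilon=\sup_{|z|\le1}\|\sum_i z_iA_i\|_F$ inside the parentheses, which is therefore unnecessary. For independent sub-Gaussian coefficients, an expectation bound without $\upsilon$ is due to Aden-Ali [A], who uses the same second-moment expansion.

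### 3.2 Sums of positive semidefinite matrices

We need a standard scalar estimate, which we prove directly.

**Lemma 2.** *Let $\alpha\in\{1,2\}$. Let $Y_1,\dots,Y_n$ be independent and centered, with $\|Y_i\|_k\le k^\alpha$ for all integers $k\ge2$. Then $\|\sum_iY_i\|_p\lesssim\sqrt{np}+p^\alpha$ for $p\ge2$.*

*Proof.* Rounding up, we may assume that $p$ is an even integer. For $2\le k\le p$ we have $k^k\le e^kk!$ and $k^k\le e^kp^{k-2}$. Hence
$$
|\mathbb EY_i^k|/k!\le e^{2k}p^{(\alpha-1)(k-2)}.
$$
Expand $\mathbb E(\sum_iY_i)^p$ by the multinomial theorem. A nonzero term involves $j\le p/2$ distinct indices, with exponents $k_1,\dots,k_j\ge2$ summing to $p$. There are at most $2^p$ such exponent sequences in total, and at most $n^j/j!$ index sets for each. Since $p!/j!\le p^{p-j}$,
$$
\mathbb E\Big(\sum_iY_i\Big)^p\le(2e^2)^p\max_{1\le j\le p/2}(np)^jp^{\alpha(p-2j)}\le\big(2e^2\max\{\sqrt{np},p^\alpha\}\big)^p .\qquad∎
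$$

**Theorem C.** *Let $\alpha\in\{1,2\}$. Let $W_1,\dots,W_n$ be independent positive semidefinite random matrices with common mean $\Sigma\ne0$. Suppose $\|u^\top W_iu\|_k\le Lk^\alpha|u|_\Sigma^2$ for all $i$, $u$ and $k\ge2$. Put $r=\operatorname{tr}\Sigma/\|\Sigma\|_{\rm op}$ and $X=\frac1n\sum_iW_i-\Sigma$. Then for $p\ge2$,*
$$
\big\|\|X\|_{\rm op}\big\|_p\lesssim L\|\Sigma\|_{\rm op}\Big(1+\frac rp\Big)\Big(\sqrt{\frac pn}+\frac{p^\alpha}n\Big).
$$

*Proof.* Centering at most doubles an $L^k$ norm. By Lemma 2, we may therefore apply Lemma 1 with
$$
f(u)=u^\top Xu,\qquad w(u)=K|u|_\Sigma^2,\qquad K\lesssim L\big(\sqrt{p/n}+p^\alpha/n\big).
$$
Since $F(a)-F(0)=a^\top Xa$, we have $p\|X\|_{\rm op}\le2\sup_{|a|^2\le p}|F(a)|$.

Diagonalizing $\Sigma$ and using $\mathbb Eg^4=3$ gives $\|G^\top\Sigma G\|_2\le\sqrt3\operatorname{tr}\Sigma$. So for $|v|^2\le4p$,
$$
\|w(G+v)\|_2\le2K\big(\sqrt3\operatorname{tr}\Sigma+|v|_\Sigma^2\big)\le8K\|\Sigma\|_{\rm op}(r+p).
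$$
Lemma 1 gives the claim. ∎

Theorems 3 and 4 of [B] follow from (M) by choosing $p$. Each choice below has $p\ge\max\{2,t\}$, and each bound holds with probability at least $1-e^{-t}$.

**Theorem 3 of [B].** This result is due to Zhivotovskiy [Z]. Here $\alpha=1$ and $L=\eta$. Taking $p=2r+t$ gives
$$
\|X\|_{\rm op}\lesssim\eta\|\Sigma\|_{\rm op}\max\Big\{\sqrt{\frac{2r+t}n},\ \frac{2r+t}n\Big\}.
$$

**Theorem 4 of [B].** Here $W_i=Z_iZ_i^\top$ with $\|\langle u,Z_i\rangle\|_k\le\eta k|u|_\Sigma$, so $\alpha=2$ and $L=4\eta^2$. Take $p=\min\{r,n^{1/3}\}+t+\log8$. If $r\le n^{1/3}$, then $r\le p$. Otherwise $p\ge n^{1/3}$, so $\sqrt{p/n}\le p^2/n$. Hence
$$
\|X\|_{\rm op}\lesssim\eta^2\|\Sigma\|_{\rm op}
\begin{cases}
\max\{p^2/n,\ \sqrt{p/n}\},&r\le n^{1/3},\\
\max\{p^2/n,\ rp/n\},&r>n^{1/3}.
\end{cases}
$$

## 4. The Gaussian pushforward theorem

Theorem 2 of [B] prescribes its own averaging distribution, so it needs a different simplification. We first recall its statement.

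Let $\|\cdot\|$ be a norm on $\mathbb R^d$ with dual norm $\|\cdot\|_*$. Let $\Sigma\succ0$ and $\eta_1,\eta_2\ge0$, and suppose that for all $u$ and all $p\ge1$,
$$
\mathbb E|\langle u,X\rangle|^{2p}\le p!\,(\eta_1|u|_\Sigma)^{2p}+(2p)!\,(\eta_2\|u\|_*)^{2p}. \tag{4}
$$
For $\kappa>0$ and $\rho\ge0$, put
$$
f_0(x)=\inf_y\Big\{\frac\kappa2|x-y|_{\Sigma^{-1/2}}^2+\rho\|y\|\Big\},\qquad U=\nabla f_0(\Sigma^{1/2}G).
$$
By convex duality, $\nabla f_0(x)$ is the maximizer of $\langle u,x\rangle-|u|_{\Sigma^{1/2}}^2/(2\kappa)$ over $\|u\|_*\le\rho$. Thus $U=\Pi(\kappa G)$, where $\Pi$ is the projection onto $\{\|u\|_*\le\rho\}$ in the Hilbert norm $|\cdot|_{\Sigma^{1/2}}$. The map $\Pi$ is $1$-Lipschitz in that norm.

Define
$$
\ell=\inf_{\|x\|=1}\mathbb E(|\langle U,x\rangle|-1)_+,\qquad
b=\sup_{\|x\|\le1}|x|,\qquad
D=\sup_{\|u\|_*\le1}|u|_\Sigma .
$$
For $\tau\in(0,1]$, let $T_\tau=\mathbb P(\tau\kappa\|G\|_*\ge\rho)$ and
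$$
H_\tau=(1-\tau)\|\Sigma\|_{\rm op}^{1/4}\sqrt{\operatorname{tr}(\Sigma^{1/2})}+\tau\sqrt{\operatorname{tr}\Sigma}+\sqrt{2p\|\Sigma\|_{\rm op}} .
$$
Finally, put
$$
\Omega=\eta_1\sqrt p\,\min\Big\{\rho D,\ \inf_\tau\big[T_\tau^{1/(2p)}\rho D+(1-T_\tau)^{1/(4p)}\kappa H_\tau\big]\Big\}+2\eta_2p\rho,
$$
$$
\bar\nu=\min\Big\{\frac\rho\ell,\ 1+\frac{\kappa^2b^2}{\ell^2}\Big(1+T_1\big(\|\Sigma\|_{\rm op}\|\Sigma^{-1}\|_{\rm op}-1\big)\Big)\Big\}.
$$

Theorem 2 of [B] states that, with probability at least $1-e^{-t}$,
$$
\|X\|\le\inf_{p,\kappa,\rho}e^{t/(2p)}\,\Omega\,\bar\nu^{1/(2p)}.
$$
Parameters with $\ell=0$ give no bound. By (M), the following theorem implies this statement, even with $\bar\nu$ replaced by the smaller number $1/(4\ell)$.

**Theorem D.** *If $\ell>0$, then $\mathbb E\|X\|^{2p}\le\Omega^{2p}/(4\ell)$, and $1/\ell\le\bar\nu$.*

*Proof.* For $z\ge0$ and $p\ge1$ we have $z^{2p}\ge4(z-1)_+$, since $z^2\ge4(z-1)$. By homogeneity,
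$$
4\ell\|x\|^{2p}\le\mathbb E|\langle U,x\rangle|^{2p}\qquad\text{for all }x. \tag{5}
$$
This replaces the anti-concentration argument of [B].

*Step 1: $1/\ell\le\bar\nu$.* Since $\|U\|_*\le\rho$ and $\ell>0$, we have $\rho>1$. Since $\Pi(0)=0$,
$$
\mathbb E|U|_{\Sigma^{1/2}}^2\le\kappa^2\operatorname{tr}(\Sigma^{1/2}).
$$
Expanding in an eigenbasis of $\Sigma$, we find a vector $x$ with $|x|=1$ and $\mathbb E\langle U,x\rangle^2\le\kappa^2$. As $\|x\|\ge1/b$, inequality (5) with $p=1$ gives $4\ell\le\kappa^2b^2$. So both entries in the minimum defining $\bar\nu$ are at least $1/\ell$.

*Step 2: the moment bound.* Here we follow the splitting in [B], which is built into the definition of $\Omega$. By (4), (5), Tonelli's theorem and $s!\le s^s$ for $s\ge1$,
$$
(4\ell)^{1/(2p)}\big\|\|X\|\big\|_{2p}\le\eta_1\sqrt p\,\big\||U|_\Sigma\big\|_{2p}+2\eta_2p\rho . \tag{6}
$$
We always have $|U|_\Sigma\le\rho D$. On the event $\{\tau\kappa\|G\|_*<\rho\}$, the projection fixes $\tau\kappa G$. On that event, the Lipschitz property and $|\cdot|_\Sigma\le\|\Sigma\|_{\rm op}^{1/4}|\cdot|_{\Sigma^{1/2}}$ give
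$$
|U|_\Sigma\le\tau\kappa|G|_\Sigma+(1-\tau)\kappa\|\Sigma\|_{\rm op}^{1/4}|G|_{\Sigma^{1/2}} .
$$
The right side has $L^{4p}$ norm at most $\kappa H_\tau$, by (7) below with $m=4p$. Splitting according to this event and applying Cauchy–Schwarz on it, we get
$$
\big\||U|_\Sigma\big\|_{2p}\le T_\tau^{1/(2p)}\rho D+(1-T_\tau)^{1/(4p)}\kappa H_\tau .
$$
Hence the right side of (6) is at most $\Omega$.

It remains to show that, for $M\succ0$ and $m\ge1$,
$$
\big\||G|_M\big\|_m^2\le\operatorname{tr}M+\frac m2\|M\|_{\rm op}. \tag{7}
$$
Normalize $\|M\|_{\rm op}=1$, and put $s=\operatorname{tr}M$ and $\theta=m/(m+s)$. The eigenvalues $\mu_i$ of $M$ lie in $[0,1]$, so Bernoulli's inequality gives
$$
\mathbb Ee^{\theta|G|_M^2/2}=\prod_i(1-\theta\mu_i)^{-1/2}\le(1-\theta)^{-s/2}.
$$
Using $y^{m/2}\le(m/(e\theta))^{m/2}e^{\theta y/2}$ and then Jensen's inequality,
$$
\big\||G|_M\big\|_m^2\le\frac{m+s}e\Big(1+\frac ms\Big)^{s/m}=\exp\Big(\frac1m\int_s^{s+m}\log y\,dy\Big)\le s+\frac m2 .\qquad∎
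$$
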